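\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\oX}{\overline{X}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A $Q'$-curvature for quaternionic contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the total $Q$-curvature of the quaternionic contact boundary of a quaternionic K\"ahler manifold vanishes, and we construct the secondary invariant which takes its place. This invariant is the integral of a $Q'$-curvature for a distinguished class of scales, and it computes the renormalized volume up to a Pontryagin number. We also show that the critical GJMS operator is nonnegative on the boundary of a complete eight-dimensional filling, and we identify its kernel. The main tool is a fourth-order substitute for $dd^c$, for which the Kraines form has a potential.
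\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Conformal, CR and quaternionic contact structures are the geometries at infinity of the real, complex and quaternionic hyperbolic spaces. For the first two there is a detailed theory of the critical GJMS operator $P$~\cite{GJMS} and of the $Q$-curvature~\cite{Branson,FH}, and the two theories differ in a basic way. In even-dimensional conformal geometry, the integral of $Q$ is a nontrivial invariant, namely the logarithmic term in the volume expansion of a Poincar\'e--Einstein metric~\cite{GZ}. In CR geometry it is always zero, as Marugame proved~\cite{Marugame}.

What survives in CR geometry is a secondary invariant. Building on work of Branson, Fontana and Morpurgo~\cite{BFM}, Case and Yang~\cite{CY} expanded to one order beyond the vanishing term and obtained the $Q'$-curvature of a pseudo-Einstein three-manifold. Hirachi~\cite{Hirachi} extended it to all dimensions. Its integral generalizes the Burns--Epstein invariant~\cite{BE}, and gives the renormalized volume of a K\"ahler--Einstein filling~\cite{HMM}. In dimension three, Takeuchi~\cite{Takeuchi} showed that $P$ is nonnegative on embeddable CR manifolds and that its kernel consists of the CR pluriharmonic functions.

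One would like to know which of these two patterns is followed by Biquard's quaternionic contact (qc) structures~\cite{Biquard}. Is the total $Q$-curvature an invariant of substance, and if it is not, what replaces it? Second-order problems in qc geometry have been studied extensively (see~\cite{IMV}), and the higher-order intertwining operators are understood on the sphere (see~\cite{CLZ}), but we know of no earlier treatment of these questions on curved manifolds. The CR arguments do not carry over directly, because they rest on the operator $dd^c$ and on K\"ahler potentials. In this article we answer both questions, in the following setting.

\begin{defn}
\label{defn:filling}
Let $\oX$ be a quaternionic manifold of dimension $4m\geq8$, with interior $X$ and nonempty compact boundary $M$. Let $g$ be a compatible quaternionic K\"ahler metric on $X$ with $\Ric=-4(m+2)g$ which does not extend smoothly to any point of $M$. We call $(\oX,g)$ a \emph{collar} of $M$, and a \emph{filling} if $\oX$ is also compact and connected.
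\end{defn}

The boundary then carries a qc structure, the conformal infinity of $g$. Conversely, the twistor construction of Biquard~\cite{Biquard} and Duchemin~\cite{Duchemin7} provides each real-analytic qc manifold (integrable, if of dimension seven) with a real-analytic collar whose germ is unique; see~\cite{DucheminH} for the quaternionic structure at the boundary. Invariants of this germ are therefore qc invariants. Fillings include LeBrun's infinite-dimensional family of complete metrics on the ball~\cite{LeBrun} and the convex cocompact quaternionic hyperbolic manifolds.

Set $N=2m+1$, and let $\mG$ be the rank three bundle of almost complex structures on $\oX$. A \emph{scale} $h$ is a positive density of a certain weight on $\oX$, and it determines a defining function $\rho$ for $M$. The usual ambient construction gives an operator $P$ of order $2N$ and a curvature $Q$ on $M$, with $\hat Q=Q+P\sigma$ when $\hat h=e^\sigma h$. Our first result is that qc geometry follows the CR pattern.

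\begin{thm}
\label{thm:total}
For every collar and every scale, $\int_MQ=0$, and the expansion of the volume of $\{\rho>\varepsilon\}$ near $M$ has no $\log\varepsilon$ term.
\end{thm}

To go further, we attach to each scale a closed four-form $\psi_h$, smooth on $\oX$, which represents a nonzero multiple of $p_1(\mG)$. We call $h$ \emph{Pontryagin-flat} if $\psi_h=0$ near $M$. These scales are the counterparts of pseudo-Einstein contact forms: they have $Q=0$, and they carry a $Q'$-curvature. The resulting invariant does not require such a scale to exist.

\begin{thm}
\label{thm:invariant}
Suppose that $p_1(\mG)$ vanishes in $H^4(M;\bR)$. Then the real number $\mu(M)$ defined by~\eqref{eqn:mu} is independent of the scale and depends only on the germ of the collar. For every Pontryagin-flat scale,
\[ \mu(M)=\frac{1}{8N}\int_MQ'. \]
If $M$ is $3$-Sasakian, then $\mu(M)=\Vol(M)/\bigl(2N(N-1)\bigr)$.
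\end{thm}

By Bishop's inequality, the round sphere is thus the unique maximizer of $\mu$ among connected $3$-Sasakian manifolds of a given dimension.

For a filling, let $V(h)$ be the constant term in the expansion of $\Vol\{\rho>\varepsilon\}$. It depends on $h$, but this dependence can be removed, as Herzlich~\cite{Herzlich} did for asymptotically complex hyperbolic Einstein four-manifolds.

\begin{thm}
\label{thm:volume}
Let $(\oX,g)$ be a filling. There is a number $\mV(X)$, independent of the scale, which differs from $V(h)$ by the integral over $M$ of a local expression. If $p_1(\mG)$ vanishes in $H^4(M;\bR)$ and $u\in H^4(\oX,M;\bR)$ is a lift of $[\psi_h]$, then
\[ \mV(X)=u^m[\oX,M]+\frac{\mu(M)}{m+1}. \]
For a Pontryagin-flat scale, $V(h)=u^m[\oX,M]+\mu(M)$.
\end{thm}

The forms $\psi_h$ transform by $\psi_{e^vh}=\psi_h+\Psi v$, where $\Psi$ is a fourth-order operator which depends only on the quaternionic structure. When $m=2$ they have middle degree, and this leads to a quaternionic version of Takeuchi's theorem.

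\begin{thm}
\label{thm:positive}
Let $M^7$ be the boundary of a filling. Then the tenth-order operator $P$ is nonnegative. Moreover, $P\sigma=0$ if and only if the harmonic function on $X$ with boundary values $\sigma$ is annihilated by $\Psi$. The $Q$-curvature of every scale is orthogonal to the kernel of $P$.
\end{thm}

The same proof gives a sharp lower bound for $\mV(X)$ by a local boundary integral; see Proposition~\ref{prop:bound}. We do not address the existence of scales with $Q=0$, nor do we treat smooth qc structures for which no collar is known.

The operator $\Psi$ is obtained by descending $dd_Id_Jd_K$ from the Swann bundle. The four anticommuting differentials and their Hodge identities are familiar in hypercomplex geometry~\cite{Verbitsky}. What makes $\Psi$ useful here is that the Kraines form of $g$ is a constant multiple of $\psi_h+\Psi\log\rho$. All of our boundary formulae then come from integrating by parts against $\rho^z$ and expanding at $z=0$.

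In Section~\ref{sec:bg} we describe the ambient metric and fix notation for regularized integrals. Section~\ref{sec:psi} constructs $\Psi$. Theorem~\ref{thm:total} is proved in Section~\ref{sec:q}, Theorems~\ref{thm:invariant} and~\ref{thm:volume} in Section~\ref{sec:qprime}, and Theorem~\ref{thm:positive} in Section~\ref{sec:seven}.

\section{Quaternionic geometry}
\label{sec:bg}

\subsection{The Swann bundle}

We use the following facts~\cite{PPS,Salamon,Swann}. A quaternionic manifold $\oX$ carries a natural principal $\bH^\ast/\{\pm1\}$-bundle $\pi\colon\mU\to\oX$ with a hypercomplex structure $(I,J,K)$ which projects to $\mG$. The fibers are hypercomplex submanifolds isomorphic to $\bH^\ast/\{\pm1\}$, and are tangent to $E,IE,JE,KE$, where $E$ generates the dilations. The flow of $E$ preserves $I,J,K$. For $A\in\{I,J,K\}$, the flow of $AE$ fixes $A$ and rotates the other two complex structures. The fields $AE$ generate an action of $SO(3)$.

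Over $X$, the metric $g$ determines a hyperk\"ahler metric of signature $(4,4m)$,
\begin{equation}
\label{eqn:ambient}
\tilde g=dt^2+t^2(g_0-\pi^\ast g),\qquad E=t\partial_t,
\end{equation}
where $g_0$ is the metric of curvature one on the $SO(3)$-orbits. The function $r=t^2=\tilde g(E,E)$ satisfies $\tilde\nabla r=2E$ and $\tilde\nabla^2r=2\tilde g$. The horizontal part of the K\"ahler form $\tilde\omega_A$ is $-r\omega_A$, where the $\omega_A$ are local K\"ahler forms of $g$. The \emph{Kraines form} $\Phi=\sum\omega_A^2$ is a nonzero constant multiple of the Pontryagin form of $\mG$, and $\Phi^{m-1}$ is a positive constant multiple of $\ast\Phi$.

The next lemma uses an argument familiar from projective compactifications~\cite{CG}.

\begin{lem}
\label{lem:extend}
On a collar, $\tilde g$ extends smoothly and nondegenerately to all of $\mU$, and $r$ is a defining function for $\pi^{-1}(M)$.
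\end{lem}

\begin{proof}
The Levi-Civita connection of $\tilde g$ is the Obata connection, which is smooth up to the boundary. Hence $\tilde g$ extends by parallel transport, and $dr=2\tilde g(E,\cdot)$ vanishes nowhere. If $r$ were nonzero over a point of $M$, then~\eqref{eqn:ambient} would extend $g$ to that point.
\end{proof}

\subsection{Densities and scales}

Let $\mE(w)$ be the space of smooth $SO(3)$-invariant functions $F$ on $\mU$ with $EF=2wF$; thus $\mE(0)=C^\infty(\oX)$. A \emph{scale} is a positive $h\in\mE(1)$. Its defining function is $\rho=r/h$.

Let $\Box$ and $\Delta$ be the traces of the Hessians of $\tilde g$ and $g$. From~\eqref{eqn:ambient} we have $r\Box v=-\Delta v$ for functions $v$ on $X$, and $\Box\log r=4N/r$. Moreover,
\begin{align}
\label{eqn:commute}
\Box(r^sF)&=r^s\Box F+4s(s+N+2w)r^{s-1}F, &&F\in\mE(w),\\
\label{eqn:descend}
r^{k+1}\Box F&=-\bigl(\Delta+4k(N-k)\bigr)(r^kF), &&F\in\mE(-k).
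\end{align}
Comparing the volume forms in~\eqref{eqn:ambient} shows that $\rho^{N+1}dV_g$ is smooth and positive on $\oX$. Also $|d\log\rho|^2_g=4-r|\tilde\nabla\log h|^2_{\tilde g}=4+O(\rho)$, so the metric of a filling is complete.

\subsection{Regularized integrals}

Call a form $\tau$ on $X$ a \emph{Laurent form} if $\rho^k\tau$ is smooth on $\oX$ for some $k$. If $\tau$ has top degree and compact support in $\oX$, then $\int\rho^z\tau$ continues meromorphically from $\operatorname{Re}z\gg0$, with simple poles. We write
\[ \int_X\rho^z\tau=\frac1z\Res\tau+\fp\tau+O(z). \]
These two numbers are the coefficient of $\log(1/\varepsilon)$ and the constant term in the expansion of $\int_{\rho>\varepsilon}\tau$.

The residue is the integral over $M$ of an expression in a finite jet of $\rho^k\tau$. It is therefore defined without any condition on the support, and it vanishes when $\tau$ is smooth. It does not depend on the scale, while
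\begin{equation}
\label{eqn:fp}
\fp_{e^vh}\tau=\fp_h\tau-\Res(v\tau).
\end{equation}
For $F\in\mE(-N)$ we set $\int_MF:=\Res(r^NF\,dV_g)$. This is integration of the boundary values of $F$ against a positive measure.

Fix $\chi\in C_c^\infty(\oX)$ equal to $1$ near $M$; on a filling take $\chi=1$. If $v$ is a Laurent function, then $\int\chi\rho^z\Delta v\,dV_g=\int v\Delta(\chi\rho^z)\,dV_g$ is regular at $z=0$, so $\Res(\Delta v\,dV_g)=0$. Now~\eqref{eqn:descend} gives
\begin{equation}
\label{eqn:step}
\Res(r^{k+1}\Box F\,dV_g)=-4k(N-k)\Res(r^kF\,dV_g),\qquad F\in\mE(-k).
\end{equation}

\section{A fourth-order substitute for $dd^c$}
\label{sec:psi}

The unit quaternions $q$ act pointwise on the algebra of forms on $\mU$. Put $d_q=q\,d\,q^{-1}$. Writing $d$ in terms of the Obata connection shows that $d_q$ is linear in $q$. Polarizing $d_q^2=0$, we find that $d,d_I,d_J,d_K$ anticommute. Since $q\,d_A\,q^{-1}=d_{qA}$, the operator
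\[ D=d\,d_Id_Jd_K \]
commutes with every $q$. Thus, for any function $f$, the form $Df$ is closed and pointwise $Sp(1)$-invariant. On $\bH$ itself, $Df$ is a nonzero constant multiple of the bi-Laplacian of $f$ times the volume form.

Call $f$ \emph{admissible} if it is $SO(3)$-invariant and $Ef$ is constant. Functions on $\oX$ are admissible, as are $\log h$ and, over $X$, $\log r$.

\begin{prop}
\label{prop:basic}
If $f$ is admissible, then $Df$ is the pullback of a closed four-form on the base. Over $X$, the form $D\log r$ is a nonzero constant multiple of $\pi^\ast\Phi$.
\end{prop}

\begin{proof}
The Lie derivative $L_{AE}$ commutes with $A$. Conjugating Cartan's formula by $A$ therefore gives $\iota_Ed_A+d_A\iota_E=-L_{AE}$, whence
\[ \iota_Ed_Id_Jd_Kf=-L_{IE}d_Jd_Kf+d_IL_{JE}d_Kf-d_Id_JL_{KE}f. \]
The first term vanishes because the flow of $IE$ fixes $f$ and rotates the pair $(d_J,d_K)$. The second vanishes because $L_{JE}d_Kf$ is a multiple of $d_If$, and the third because $f$ is invariant. Hence $\iota_EDf=d_Id_Jd_K(Ef)=0$. By pointwise $Sp(1)$-invariance, $\iota_{AE}Df=0$ as well. A closed horizontal form is basic.

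Next, $dd_Ir=d_Jd_Kr$ is a nonzero constant multiple of $\tilde\omega_I$, and likewise cyclically. The one-forms $dr$ and $d_Ar$ vanish on horizontal vectors. By the chain rule, the horizontal part of $D\log r$ is $-r^{-2}\sum(dd_Ar)^2$, which is a nonzero multiple of $\Phi$.
\end{proof}

\begin{defn}
Define $\Psi$ by $\pi^\ast\Psi f=\kappa_mDf$, and set
\[ \psi=\Psi\log r,\qquad\psi_h=\Psi\log h. \]
The constant $\kappa_m$ is chosen so that $\psi$ is the positive multiple of $\Phi$ with $\psi^m=dV_g$.
\end{defn}

On functions, $\Psi$ is a fourth-order operator with coefficients smooth on $\oX$, and $\Psi1=0$. The form $\psi_h$ is smooth on $\oX$, and
\begin{equation}
\label{eqn:potential}
\psi=\psi_h+\Psi\log\rho.
\end{equation}
If $v$ has compact support in an open set $U\subset\oX$, then $\Psi v=d\gamma$ with $\gamma$ compactly supported in $U$. Indeed, a partition of unity reduces this to the case of a ball or half-ball, whose compactly supported cohomology vanishes in degree four. With a locally finite partition we see that $\Psi\log\rho$ is exact on $X$. Hence $[\psi_h]$ is a nonzero multiple of $p_1(\mG)$.

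We next compute the traces of $\Psi f$. Let $\Lambda_A$ denote contraction with $\omega_A$.

\begin{prop}
\label{prop:trace}
Let $f$ be admissible, and regard $a=r\Box f$ as a function on $X$. Then
\begin{gather}
\label{eqn:trace1}
|\Lambda_A\Psi f|\leq C\bigl(|a|+|\nabla^2a|\bigr),\\
\label{eqn:trace2}
\psi^{m-1}\wedge\Psi f=-\frac{r^2\Box^2f}{16N(N-1)}\,dV_g.
\end{gather}
\end{prop}

\begin{proof}
Let $\tilde\Lambda_I$ be contraction with $\tilde\omega_I$. The K\"ahler identity and its conjugates by $I,J,K$ read, for a fixed sign $\epsilon$,
\[ [\tilde\Lambda_I,d]=\epsilon d_I^\ast,\quad[\tilde\Lambda_I,d_I]=-\epsilon d^\ast,\quad[\tilde\Lambda_I,d_J]=\epsilon d_K^\ast,\quad[\tilde\Lambda_I,d_K]=-\epsilon d_J^\ast. \]
Each of the four differentials anticommutes with the adjoints of the other three. Its anticommutator with its own adjoint is the Hodge Laplacian, which is $-\Box$ on functions. It follows that
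\[ \tilde\Lambda_IDf=-\epsilon(dd_I+d_Jd_K)\Box f,\qquad\tilde\Lambda_I^2Df=2\Box^2f. \]
On basic forms, $\tilde\Lambda_I=-r^{-1}\Lambda_I$. The right side of the first identity is algebraic in the Hessian of $\Box f=a/r$. By~\eqref{eqn:ambient}, the horizontal part of this Hessian is $r^{-1}$ times a constant linear combination of $\nabla^2a$ and $ag$. This proves~\eqref{eqn:trace1}.

The second identity shows that $\langle\Psi f,\Phi\rangle=\sum\Lambda_A^2\Psi f$ is a constant multiple of $r^2\Box^2f$. Thus~\eqref{eqn:trace2} holds up to a constant factor. Taking $f=\log r$, for which $r^2\Box^2f=-16N(N-1)$, determines that factor.
\end{proof}

For the rest of this section, $\Xi$ denotes a product of $m-1$ forms of the type $\Psi f$ with $f$ admissible.

\begin{prop}
\label{prop:symmetric}
The operator $v\mapsto\Psi v\wedge\Xi$, from functions to top-degree forms, is formally self-adjoint on $X$.
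\end{prop}

\begin{proof}
Let $v,w$ be functions on $X$, one of them compactly supported. Put $\eta=D(\log^2h)$. The bi-Laplacian of $\log^2|q|^2$ on $\bH^\ast$ is $-32|q|^{-4}$. Hence $\eta$ has the same nonzero integral over each fiber of $\{1\leq h\leq e\}\to X$. Under a dilation, $\eta$ changes by a constant multiple of $\pi^\ast\psi_h$.

The form $\Omega=\eta\wedge\pi^\ast\Xi$ is closed and pointwise $Sp(1)$-invariant. Since $A$ acts trivially on forms of top degree, $d_A\alpha\wedge\Omega=d(A^{-1}\alpha\wedge\Omega)$ for every three-form $\alpha$. Moving the four differentials across one at a time gives
\[ (vDw-wDv)\wedge\Omega=d(\gamma\wedge\Omega). \]
Here $\gamma$ is a dilation-invariant three-form built from $v$, $w$ and their images under the differentials. The fibers are hypercomplex submanifolds on which $v$ and $w$ are constant, so $\gamma$ restricts to zero on each fiber. Therefore $\gamma\wedge\pi^\ast(\psi_h\wedge\Xi)=0$, and $\gamma\wedge\Omega$ is dilation-invariant.

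Now integrate over $\{1\leq h\leq e\}$. The two boundary terms cancel, and the left side is a nonzero multiple of $\int_X(v\Psi w-w\Psi v)\wedge\Xi$.
\end{proof}

The form $\rho^{-z}\Psi(\rho^z)$ is a polynomial in $z$ whose coefficients are Laurent forms. Using~\eqref{eqn:potential}, we define $\Theta_h$ by
\begin{equation}
\label{eqn:theta}
\rho^{-z}\Psi(\rho^z)=z(\psi-\psi_h)+z^2\Theta_h+O(z^3).
\end{equation}

\begin{lem}
\label{lem:parts}
Suppose that $\Xi$ is a Laurent form and that $v\in C_c^\infty(\oX)$. Then
\begin{gather}
\label{eqn:parts1}
\fp(\Psi v\wedge\Xi)=\Res\bigl(v(\psi-\psi_h)\wedge\Xi\bigr),\\
\label{eqn:parts2}
\Res\bigl((\psi-\psi_h)\wedge\Xi\bigr)=0,\\
\label{eqn:parts3}
\fp\bigl(\chi(\psi-\psi_h)\wedge\Xi\bigr)=-\Res(\Theta_h\wedge\Xi)+\int_X\log\rho\;\Psi\chi\wedge\Xi.
\end{gather}
\end{lem}

\begin{proof}
For $\operatorname{Re}z\gg0$ there are no boundary terms, so Proposition~\ref{prop:symmetric} gives
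\[ \int_X\rho^z\,\Psi v\wedge\Xi=\int_Xv\,\Psi(\rho^z)\wedge\Xi. \]
Insert~\eqref{eqn:theta} and expand at $z=0$. The constant terms give~\eqref{eqn:parts1}. When $v=\chi$, the form $\Psi\chi$ has compact support in $X$, and the terms of order $z$ give~\eqref{eqn:parts3}.

By~\eqref{eqn:parts1}, the residue in~\eqref{eqn:parts2} equals $b=\int\Psi\chi\wedge\Xi$. In particular $b$ is the same for all cutoffs $\chi$. Choose cutoffs $\chi_1,\chi_2$ with $\chi_1=1$ near the support of $\chi$ and $\chi=1$ near the support of $\chi_2$. Since $\chi_1-\chi_2$ has compact support in $X$,
\[ b=\int(\chi_1-\chi_2)\Psi\chi\wedge\Xi=\int\chi\,\Psi(\chi_1-\chi_2)\wedge\Xi=-b. \qedhere \]
\end{proof}

\section{The GJMS operator and the $Q$-curvature}
\label{sec:q}

Iterating~\eqref{eqn:commute} gives $\Box^N(rF)=r\Box^NF$ for $F\in\mE(-1)$. As in~\cite{FH,GJMS}, this makes the following definition depend only on boundary values.

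\begin{defn}
Let $c_N=4^{N-1}\bigl((N-1)!\bigr)^2$. For $v\in C^\infty(\oX)$ with $v|_M=\sigma$, and for a scale $h$, set
\[ P\sigma=c_N^{-1}\Box^Nv\big|_M,\qquad Q=c_N^{-1}\Box^N\log h\big|_M. \]
\end{defn}

Both are densities of weight $-N$, and replacing $h$ by $e^vh$ replaces $Q$ by $Q+P\sigma$.

Say that an admissible $f$, smooth on $\mU$, is \emph{normalized} if $\Box f=r^{N-1}F$ with $F\in\mE(-N)$. A scale is normalized if its logarithm is. By~\eqref{eqn:commute},
\[ \Box(r^jF_j)=4j(j-N)r^{j-1}F_j+O(r^j),\qquad F_j\in\mE(-j). \]
Thus any smooth admissible $f$ can be normalized without changing its boundary values, by adding such terms for $1\leq j\leq N-1$.

Let $f$ be normalized. Since $N$ is odd,~\eqref{eqn:commute} gives $\Box^Nf=c_NF$ along $M$. It also gives $\Box^2f=-4(N-1)r^{N-2}F+O(r^{N-1})$. Hence~\eqref{eqn:trace2} yields
\begin{equation}
\label{eqn:residueP}
\Res\bigl(v\,\psi^{m-1}\wedge\Psi f\bigr)=\frac1{4N}\int_Mv\,c_N^{-1}\Box^Nf,\qquad v\in C^\infty(\oX).
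\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
By~\eqref{eqn:parts2}, the numbers $\Res(\psi_h^j\wedge\psi^{m-j})$, $0\leq j\leq m$, are all equal. The last is zero because $\psi_h$ is smooth. The case $j=0$ says that the volume expansion has no logarithmic term. For a normalized scale, the case $j=1$ and~\eqref{eqn:residueP} give $\int_MQ=0$. Every scale has the same boundary values as a normalized one.
\end{proof}

\section{The $Q'$-curvature and the secondary invariant}
\label{sec:qprime}

\subsection{An invariant finite part}

For any scale $h$, put
\[ \mathcal{A}(h)=\sum_{j=0}^m\fp_h\bigl(\chi\,\psi_h^j\wedge\psi^{m-j}\bigr). \]
This sum is modelled on the Monge--Amp\`ere energy of K\"ahler geometry, and its variation telescopes for the same reason.

\begin{prop}
\label{prop:telescope}
If $v\in C^\infty(\oX)$ is supported in the interior of $\{\chi=1\}$ relative to $\oX$, then $\mathcal{A}(e^vh)=\mathcal{A}(h)$.
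\end{prop}

\begin{proof}
It suffices to show that the derivative along $e^{sv}h$ vanishes at $s=0$ for every $h$. Write $R_j=\Res(v\,\psi_h^j\wedge\psi^{m-j})$. By~\eqref{eqn:fp} and~\eqref{eqn:parts1}, the derivative of the $j$-th summand is
\[ -R_j+j\fp\bigl(\Psi v\wedge\psi_h^{j-1}\wedge\psi^{m-j}\bigr)=jR_{j-1}-(j+1)R_j. \]
The sum over $j$ is $-(m+1)R_m$, which is zero because $v\psi_h^m$ is smooth.
\end{proof}

To separate off the boundary contribution, set
\[ \Xi_h=\sum_{k=0}^{m-1}(m-k)\,\psi^k\wedge\psi_h^{m-1-k},\qquad\mB(h)=-\Res(\Theta_h\wedge\Xi_h). \]
Then $\mB(h)$ is the integral over $M$ of a local expression. Since
\[ \sum_{j=0}^m\psi_h^j\wedge\psi^{m-j}=(m+1)\psi_h^m+(\psi-\psi_h)\wedge\Xi_h, \]
equation~\eqref{eqn:parts3} gives
\begin{equation}
\label{eqn:split}
\mathcal{A}(h)=(m+1)\int_{\oX}\chi\,\psi_h^m+\mB(h)+\int_X\log\rho\;\Psi\chi\wedge\Xi_h.
\end{equation}

Suppose now that $p_1(\mG)$ vanishes in $H^4(M;\bR)$. Choose a three-form $\beta$ on $M$ with $d\beta=\psi_h|_M$, and put $\CS(h)=\int_M\beta\wedge\psi_h^{m-1}$. This is independent of $\beta$ because $m\geq2$. We define
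\begin{equation}
\label{eqn:mu}
\mu(M)=(m+1)\CS(h)+\mB(h).
\end{equation}

\subsection{Pontryagin-flat scales}

If $\Psi f=0$, then $\Box^2f=0$ by~\eqref{eqn:trace2}. In particular, a Pontryagin-flat scale has $Q=0$, and $\Box^2h^{-z}$ vanishes to second order at $z=0$. Following Case--Yang~\cite{CY}, in the ambient form given by Hirachi~\cite{Hirachi}, we take the second-order term as a new curvature.

\begin{defn}
Let $h$ be Pontryagin-flat, and let $v\in C^\infty(\oX)$ satisfy $\Psi v=0$ near $M$. Set
\[ Q'=-c_N^{-1}\Box^N(\log^2h)\big|_M,\qquad P'v=-c_N^{-1}\Box^N(v\log h)\big|_M. \]
\end{defn}

These are densities of weight $-N$, because $\Box^2$ annihilates $\log h$ and $v$ near $M$. The Pontryagin-flat scales are exactly the $\hat h=e^vh$ with $v$ as above. Expanding $\log^2\hat h$ gives
\[ \hat Q'=Q'+2P'v-P(v^2|_M). \]

\begin{prop}
\label{prop:qprime}
If $h$ is Pontryagin-flat, then $8N\mB(h)=\int_MQ'$.
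\end{prop}

\begin{proof}
Near $M$ we have $\Xi_h=\psi^{m-1}$ and $G:=\Box^2(\log^2h)\in\mE(-2)$. Two applications of~\eqref{eqn:commute} to $\rho^z=r^zh^{-z}$ give
\begin{multline*}
\rho^{-z}r^2\Box^2\rho^z=r^2h^z\Box^2h^{-z}+8z(N-1-z)\,rh^z\Box h^{-z}\\
+16z(z-1)(N-z)(N-1-z).
\end{multline*}
The coefficient of $z^2$ is $\frac12r^2G-8(N-1)r\Box\log h$ plus a constant. The constant contributes no residue, by Theorem~\ref{thm:total}. Neither does $r\Box\log h$, by~\eqref{eqn:step} and $\Box^2\log h=0$. Hence~\eqref{eqn:trace2} and~\eqref{eqn:theta} yield
\[ \mB(h)=\frac{\Res(r^2G\,dV_g)}{32N(N-1)}. \]
On the other hand, applying~\eqref{eqn:step} for $k=2,\dots,N-1$ gives
\[ \int_MQ'=-c_N^{-1}\int_M\Box^{N-2}G=\frac{\Res(r^2G\,dV_g)}{4(N-1)}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariant}]
The right side of~\eqref{eqn:mu} involves only jets along $M$. To compare two scales $h$ and $\hat h=e^vh$, we may therefore assume that $v$ is supported in the interior of $\{\chi=1\}$. Write $\Psi v=d\gamma$ with $\gamma$ supported in the same set, and use $\beta+\gamma$ to compute $\CS(\hat h)$. By Stokes' theorem,
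\[ \int_{\oX}\chi\bigl(\psi_{\hat h}^m-\psi_h^m\bigr)=\int_M\gamma\wedge\sum_{i=0}^{m-1}\psi_{\hat h}^i\wedge\psi_h^{m-1-i}=\CS(\hat h)-\CS(h). \]
The last term of~\eqref{eqn:split} is the same for $h$ and $\hat h$. Proposition~\ref{prop:telescope} now shows that~\eqref{eqn:mu} is independent of the scale. If $h$ is Pontryagin-flat, then $\CS(h)=0$, and Proposition~\ref{prop:qprime} gives the stated formula.

Finally, let $M$ be $3$-Sasakian, with hyperk\"ahler cone $(C,g_C)$ and radial coordinate $s$. The ambient metric is $|dq|^2-g_C$ on $(\bH^\ast\times C)/\{\pm1\}$, with $r=|q|^2-s^2$. The slice $q=1$ identifies the collar with $\{0<s\leq1\}\subset C$. The scale $h=|q|^2$ is Pontryagin-flat, since $\log|q|^2$ is biharmonic on $\bH^\ast$. From $\Box h^a=4a(a+1)h^{a-1}$ we obtain
\[ \Box^Nh^a=\bigl(-4^N(N-1)!\,(N-2)!\,a^2+O(a^3)\bigr)h^{a-N}, \]
so that $Q'=\frac8{N-1}h^{-N}$. Also $dV_g=(1-s^2)^{-N-1}dV_{g_C}$, and hence $\int_Mh^{-N}=\frac12\Vol(M)$. This gives the value of $\mu(M)$.
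\end{proof}

For the sphere this value is $\pi^{2m}/N!$. It agrees with the renormalized volume of quaternionic hyperbolic space, computed directly from
\[ \int_X\rho^z\,dV_g=\pi^{2m}\,\frac{\Gamma(z-N)}{\Gamma(z-1)},\qquad\rho=1-s^2. \]

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Take $\chi=1$ and set $\mV(X)=\mathcal{A}(h)/(m+1)$. This is independent of $h$ by Proposition~\ref{prop:telescope}. Equations~\eqref{eqn:split} and~\eqref{eqn:parts3} give
\begin{align}
\label{eqn:V}
\mV(X)&=\int_{\oX}\psi_h^m+\frac{\mB(h)}{m+1},\\
\notag
V(h)=\fp\psi^m&=\int_{\oX}\psi_h^m-\Res\Bigl(\Theta_h\wedge\sum_{k=0}^{m-1}\psi^k\wedge\psi_h^{m-1-k}\Bigr).
\end{align}
Their difference is a residue, and so it is a local boundary integral.

Suppose that $p_1(\mG)$ vanishes on $M$. Every lift $u$ is represented by $\psi_h-d\tilde\beta$, where $\tilde\beta$ extends some primitive $\beta$ of $\psi_h|_M$. Stokes' theorem then gives $\int\psi_h^m=u^m[\oX,M]+\CS(h)$. Together with~\eqref{eqn:mu}, this is the formula for $\mV(X)$. If $h$ is Pontryagin-flat, then $\CS(h)=0$ and the residue term in $V(h)$ equals $\mB(h)=\mu(M)$.
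\end{proof}

\section{Nonnegativity in dimension seven}
\label{sec:seven}

In this section $(\oX,g)$ is a filling with $m=2$, so $N=5$. As in Takeuchi's argument~\cite{Takeuchi}, we express a boundary pairing as the $L^2$ inner product of primitive forms of middle degree.

Let $v\in C^\infty(\oX)$ and let $f$ be normalized. The form $\Psi f$ is smooth, so~\eqref{eqn:parts1} and~\eqref{eqn:residueP} give
\begin{equation}
\label{eqn:pairing}
\int_{\oX}\Psi v\wedge\Psi f=\frac1{20}\int_Mv\,c_5^{-1}\Box^5f.
\end{equation}
We shall replace normalized functions by exactly harmonic ones without changing the left side.

\begin{lem}
\label{lem:harmonic}
If $f$ is normalized, then there is a unique $w\in C^\infty(X)$ such that $w=O(\rho^4)$ and $f^\sharp=f+w$ satisfies $\Box f^\sharp=0$. The function $f^\sharp$ depends only on the boundary values of $f$.
\end{lem}

\begin{proof}
We must solve $\Delta w=a$, where $a=r\Box f\in\rho^5C^\infty(\oX)$. By~\eqref{eqn:commute}, $\Delta\rho^4=\rho^4(-16+O(\rho))$. For small $\delta$, the function $b=\min(\rho,\delta)^4$ is thus superharmonic, with $\Delta b\leq-8\rho^4$ on $\{\rho<\delta\}$.

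Choose $\varphi\in C_c^\infty(X)$ with $\Delta\varphi=a$ on $\{\rho\geq\delta/2\}$. Let $w_\varepsilon$ solve $\Delta w_\varepsilon=a$ on $\{\rho>\varepsilon\}$ with zero boundary values. The maximum principle gives $|w_\varepsilon-\varphi|\leq Cb$, uniformly for small $\varepsilon$, and a subsequence converges to the required $w$. The remaining assertions also follow from the maximum principle.
\end{proof}

\begin{prop}
\label{prop:hodge}
If $f_1,f_2$ are normalized, then $\Psi f_i^\sharp\in L^2(X,g)$ and
\[ \int_{\oX}\Psi f_1\wedge\Psi f_2=\langle\Psi f_1^\sharp,\Psi f_2^\sharp\rangle_{L^2}. \]
\end{prop}

\begin{proof}
Let $\alpha$ be a real $Sp(1)$-invariant four-form at a point of $X$. It has type $(2,2)$ with respect to $I$. In complex dimension four, primitive $(2,2)$-forms are self-dual. Thus $\ast\alpha=\alpha$ if $\Lambda_I\alpha=0$, and in general the Lefschetz decomposition gives
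\begin{equation}
\label{eqn:HR}
|\alpha|^2dV_g\leq\alpha\wedge\alpha+C|\Lambda_I\alpha|^2dV_g.
\end{equation}
Since $g$ is complete and Einstein, Bochner's formula gives $\|\nabla^2a\|\leq C(\|a\|+\|\Delta a\|)$ whenever the $L^2$ norms on the right are finite.

Let $f$ be normalized, with $a=r\Box f$. Both $a$ and $\Delta a$ are $O(\rho^5)$. They lie in $L^2$, because $dV_g$ has a pole of order six. The form $\Psi f\wedge\Psi f$ is smooth on $\oX$, so~\eqref{eqn:HR} and~\eqref{eqn:trace1} show that $\Psi f\in L^2$.

For $\varphi\in C_c^\infty(X)$ we have $\int\Psi\varphi\wedge\Psi\varphi=0$, by Proposition~\ref{prop:symmetric}. The same two inequalities therefore give
\begin{equation}
\label{eqn:estimate}
\|\Psi\varphi\|\leq C\bigl(\|\Delta\varphi\|+\|\Delta^2\varphi\|\bigr).
\end{equation}
The function $w$ of Lemma~\ref{lem:harmonic} lies in $L^2$, as do $\Delta w=a$ and $\Delta^2w$. On a complete manifold, every power of $\Delta$ is essentially self-adjoint on $C_c^\infty$~\cite{Chernoff}. Hence there are $\varphi_j\in C_c^\infty(X)$ with $\Delta^k\varphi_j\to\Delta^kw$ in $L^2$ for $k=0,1,2$. By~\eqref{eqn:estimate}, $\Psi(f+\varphi_j)\to\Psi f^\sharp$ in $L^2$.

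Adding a function in $C_c^\infty(X)$ to $f_1$ or $f_2$ does not change $\int\Psi f_1\wedge\Psi f_2$. In the limit, this integral equals $\int\Psi f_1^\sharp\wedge\Psi f_2^\sharp$. Finally, $\Psi f_2^\sharp$ is primitive by~\eqref{eqn:trace1}, and so it is self-dual.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
For $\sigma\in C^\infty(M)$, let $\sigma^\sharp$ be the harmonic extension given by Lemma~\ref{lem:harmonic}. For a scale $h$, put $\psi_h^\sharp=\Psi\bigl((\log h)^\sharp\bigr)$, where $h$ is first normalized. Combining~\eqref{eqn:pairing} with Proposition~\ref{prop:hodge}, we obtain
\begin{equation}
\label{eqn:final}
\int_M\sigma_1P\sigma_2=20\,\langle\Psi\sigma_1^\sharp,\Psi\sigma_2^\sharp\rangle_{L^2},\qquad\int_M\sigma Q=20\,\langle\Psi\sigma^\sharp,\psi_h^\sharp\rangle_{L^2}.
\end{equation}
The first identity shows that $P\geq0$, and that $P\sigma=0$ exactly when $\Psi\sigma^\sharp=0$. The second then shows that $\int_M\sigma Q=0$ for every such $\sigma$.
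\end{proof}

We close with the effect of a general change of scale on the local integral $\mB$. The formula should be compared with the transformation law of Case and Yang~\cite{CY} for the total $Q'$-curvature of a CR three-manifold under an arbitrary change of contact form.

\begin{prop}
\label{prop:bound}
Let $h$ and $\hat h$ be normalized scales on an eight-dimensional filling, with $\hat h=e^\sigma h$ along $M$. Then
\[ \mB(\hat h)=\mB(h)-\frac3{20}\int_M(\sigma P\sigma+2\sigma Q). \]
In particular, $h$ maximizes $\mB$ among normalized scales if and only if $Q=0$. Moreover,
\[ \mB(h)\leq3\mV(X), \]
with equality if and only if $\psi_h^\sharp=0$.
\end{prop}

\begin{proof}
By~\eqref{eqn:V} and Proposition~\ref{prop:hodge},
\[ 3\mV(X)=\mB(h)+3\|\psi_h^\sharp\|_{L^2}^2, \]
which gives the inequality and its case of equality. Since $\psi_{\hat h}^\sharp=\psi_h^\sharp+\Psi\sigma^\sharp$, the transformation law follows from~\eqref{eqn:final}. The statement about maximizers then follows from $P\geq0$.
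\end{proof}

\end{document}
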